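\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hn}[1]{\mathcal{H}^n|_{#1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Stop}{\mathsf{Stop}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\HD}{\mathsf{HD}}
\newcommand{\LD}{\mathsf{LD}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

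\title[Rectifiability and Wasserstein distances $W_p$]{Rectifiability and Wasserstein distances $W_p$:\\ the sharp range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D\k{a}browski proved that the square function of Tolsa's $\alpha_2$ numbers, which measure flatness in the Wasserstein distance $W_2$, is finite almost everywhere for every $n$-rectifiable measure. We extend this to $W_p$ in the whole David--Semmes range $p<2n/(n-2)$ ($p<\infty$ if $n=2$, and $p\le\infty$ if $n=1$). At almost every point, the $\alpha_p$ square function of a rectifiable measure is finite if and only if the $\beta_p$ square function is. Both are finite if the measure is doubling or is supported on an Ahlfors regular set. In the same range the $\alpha_p$ numbers characterize uniform rectifiability, which was known for $p\le2$. The range is sharp, and the results fail at the endpoint. For $p=2$ we also prove a weak type $(1,1)$ inequality, valid for all finite measures.
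\end{abstract}

\maketitle

\section{Introduction}

Fix integers $1\le n\le d$. A Radon measure $\mu$ on $\R^d$ is \emph{$n$-rectifiable} if $\mu\ll\HH^n$ and $\mu$ vanishes outside a countable union of Lipschitz images of $\R^n$. By a theorem of D\k{a}browski \cite{Dab20}, such a measure is approximated by flat measures in the distance $W_2$ with square summable errors. In this paper we determine what happens for the stronger distances $W_p$, $2<p\le\infty$, and we make the result for $W_2$ quantitative.

\subsection{\texorpdfstring{$\alpha_p$}{alpha p} numbers}
For $1\le p\le\infty$ and compactly supported measures $\mu,\nu$ of the same finite mass, set
\[
W_p(\mu,\nu)=\inf_\pi\|x-y\|_{L^p(\pi)},
\]
where $\pi$ runs over the transport plans, that is, the measures on $\R^d\times\R^d$ with marginals $\mu$ and $\nu$.

Let $\rho(y)=(3-|y|)_+$. Fix a radial Lipschitz function $\varphi:\R^d\to[0,1]$ which equals $1$ on $B(0,2)$ and satisfies $\varphi\approx\rho^2$ and $|\nabla\varphi|\lesssim\rho$. For a ball $B=B(x,r)$ put $\varphi_B(y)=\varphi((y-x)/r)$. Following Tolsa \cite{Tol12} and D\k{a}browski \cite{Dab20}, define
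\[
\alpha^h_{\mu,p}(B)=\inf_L\frac{W_p(\varphi_B\mu,\,a\varphi_B\Hn{L})}{r^{1+n/p}},\qquad
\alpha_{\mu,p}(B)=\Big(\frac{r^n}{\mu(B)}\Big)^{1/p}\alpha^h_{\mu,p}(B).
\]
The infimum is over the $n$-planes $L$ meeting $B$, the constant $a$ makes the two masses equal, and the second definition requires $\mu(B)>0$. We also need the numbers
\[
\beta_{\mu,p}(B)=\inf_L\, r^{-1-n/p}\,\|\dist(\cdot,L)\|_{L^p(\mu|_B)},
\]
with the infimum over all $n$-planes. Clearly $\beta_{\mu,p}\le\alpha^h_{\mu,p}$. We often write $(x,r)$ in place of $B(x,r)$.

Let $0<r_0\le\infty$. A Radon measure $\lambda$ is \emph{lower regular} below $r_0$ if $\lambda(B(y,r))\gtrsim r^n$ for all $y\in\supp\lambda$ and $0<r<r_0$. It is \emph{doubling} below $r_0$ if $\lambda(B(y,2r))\lesssim\lambda(B(y,r))$ for the same $y$ and $r$. When $r_0$ is not mentioned, any $r_0>0$ will do. We call $\lambda$ \emph{AD-regular} if $\diam(\supp\lambda)>0$ and $\lambda(B(y,r))\approx r^n$ for $y\in\supp\lambda$ and $0<r<\diam(\supp\lambda)$. It is \emph{uniformly rectifiable} if, in addition, a fixed proportion of the mass of each such ball lies in the image of an $n$-dimensional ball of radius $r$ under a map with bounded Lipschitz constant.

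Our starting point is the following pair of results.

\begin{theorem}[\cite{Tol12,Dab20}]\label{thm:known}
\textup{(a)} Let $1\le p\le2$ and $q=2$. An AD-regular measure $\mu$ is uniformly rectifiable if and only if
\begin{equation}\label{eq:carleson}
\int_{B(z,R)}\int_0^R\alpha_{\mu,p}(x,r)^q\,\frac{dr}r\,d\mu(x)\lesssim R^n\quad\text{for $z\in\supp\mu$, $0<R<\diam(\supp\mu)$.}
\end{equation}
\textup{(b)} If $\mu$ is $n$-rectifiable, then $\int_0^1\alpha_{\mu,2}(x,r)^2\,\frac{dr}r<\infty$ for $\mu$-a.e.\ $x$.
\end{theorem}

As noted in \cite{Dab20}, part (b) is false for $p>2$, because the smaller $\beta_p$ square function may already diverge. We show that in a large range of exponents this is the only obstruction, and that it disappears under mild assumptions on $\mu$. Call a pair $(p,q)$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
1\le p\le\infty,\qquad 2\le q<\infty,\qquad \frac1q<\frac1p+\frac1n.
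\end{equation}
Thus $(p,2)$ is admissible for $p<2n/(n-2)$ if $n\ge3$, for $p<\infty$ if $n=2$, and for all $p\le\infty$ if $n=1$. Throughout, $\Lambda=180\sqrt n$.

\begin{theorem}\label{thm:main}
Let $\mu$ be an $n$-rectifiable measure on $\R^d$ and let $(p,q)$ be admissible. For $\mu$-a.e.\ $x$ there is $C_x<\infty$ such that
\begin{equation}\label{eq:main}
\int_0^1\big(\alpha_{\mu,p}(x,r)-C_x\,\beta_{\mu,p}(x,\Lambda r)\big)_+^q\,\frac{dr}r<\infty .
\end{equation}
In particular, for $\mu$-a.e.\ $x$,
\begin{equation}\label{eq:iff}
\int_0^1\alpha_{\mu,p}(x,r)^q\,\frac{dr}r<\infty\quad\Longleftrightarrow\quad\int_0^1\beta_{\mu,p}(x,r)^q\,\frac{dr}r<\infty .
\end{equation}
Both integrals are finite $\mu$-a.e.\ in each of the following cases:
\begin{itemize}
\item[(i)] $p\le q$;
\item[(ii)] $\mu$ is doubling;
\item[(iii)] $\supp\mu$ is contained in the support of a lower regular Radon measure.
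\end{itemize}
\end{theorem}

Case (i) is equivalent to Theorem \ref{thm:known}(b), of which we obtain a new proof. Case (iii) covers every rectifiable measure supported on an AD-regular set or on a rectifiable curve, with no restriction on its density. The same method extends Theorem \ref{thm:known}(a).

\begin{theorem}\label{thm:UR}
A uniformly rectifiable measure satisfies \eqref{eq:carleson} for every admissible pair $(p,q)$. If $(p,2)$ is admissible, then \eqref{eq:carleson} with $q=2$ characterizes uniform rectifiability among AD-regular measures.
\end{theorem}

Neither the range of exponents nor the role of $\beta_p$ can be improved.

\begin{theorem}\label{thm:sharp}
Let $1\le p\le\infty$ and $0<q<\infty$.
\begin{itemize}
\item[(a)] If $(p,q)$ is not admissible, there is a measure $\mu=g\Hn{\R^n}$ with $1\le g\le3$ such that $\int_0^1\alpha_{\mu,p}(x,r)^q\,\frac{dr}r=\infty$ on a set of positive $\mu$-measure.
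\item[(b)] If $d>n$ and $q<p$, there is an $n$-rectifiable measure $\mu$ such that $\int_0^1\beta_{\mu,p}(x,r)^q\,\frac{dr}r=\infty$ on a set of positive $\mu$-measure.
\end{itemize}
\end{theorem}

The measure in (a) is uniformly rectifiable, doubling and lower regular, and its $\beta_p$ numbers vanish. So Theorems \ref{thm:main} and \ref{thm:UR} fail for every non-admissible pair, including the endpoint $q=2$, $p=2n/(n-2)$.

For $p=2$, the qualitative statement of Theorem \ref{thm:known}(b) can be replaced by an inequality which makes no assumption on $\mu$.

\begin{theorem}\label{thm:weak}
Let $\sigma$ be uniformly rectifiable. For every finite Radon measure $\mu$ on $\R^d$ and every $t>0$,
\[
\sigma\Big(\Big\{x:\ \int_0^\infty\alpha^h_{\mu,2}(x,r)^2\,\frac{dr}r>t\Big\}\Big)\le \frac{C}{t}\,\mu(\R^d),
\]
where $C$ depends only on $n,d,\varphi$ and the uniform rectifiability constants of $\sigma$.
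\end{theorem}

The corresponding $L^1$ bound is false: for $\sigma=\Hn{\R^n}$ and $\mu=\delta_0$ the integral is $\gtrsim|x|^{-n}$. Finally, we get the following characterization.

\begin{cor}\label{cor:char}
Let $\mu$ be a Radon measure. Suppose that either $1\le p\le2$, or $(p,2)$ is admissible and $\mu$ satisfies \textup{(ii)} or \textup{(iii)}. Then $\mu$ is $n$-rectifiable if and only if $\int_0^1\alpha_{\mu,p}(x,r)^2\,\frac{dr}r<\infty$ for $\mu$-a.e.\ $x$.
\end{cor}

\subsection{\texorpdfstring{$\beta_p$}{beta p} numbers}
The range \eqref{eq:admissible} with $q=2$ is familiar from the work of Dorronsoro \cite{Dor85} and of David and Semmes \cite{DS91}, who proved the analogue of Theorem \ref{thm:UR} for the smaller numbers $\beta_p$. Pajot \cite{Paj97} showed that the $\beta_p$ square function of an AD-regular rectifiable set is finite almost everywhere in this range. For general rectifiable measures, Tolsa proved finiteness when $p\le2$ \cite{Tol15}, and gave a counterexample for $p>2$ \cite{Tol19}. Theorem \ref{thm:sharp}(b) is an elementary variant of that example. We know of no earlier positive result on $\alpha_p$ square functions with $p>2$.

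\subsection{\texorpdfstring{$\alpha$}{alpha} numbers}
Tolsa's original coefficients are
\[
\alpha_\mu(B)=\frac1{r(B)\mu(B)}\,\inf_{c\ge0,\,L}\ \sup\Big\{\Big|\int\psi\,d(\mu-c\Hn{L})\Big|:\ \lip(\psi)\le1,\ \supp\psi\subset B\Big\}.
\]
They satisfy $\alpha_\mu\le\alpha_{\mu,1}$. Azzam and D\k{a}browski \cite{AD23} proved $L^s$ estimates for square functions of this $W_1$ type on uniformly rectifiable sets; Theorem \ref{thm:weak} is an endpoint estimate in the same spirit for $W_2$. Azzam, Tolsa and Toro \cite{ATT20} proved that $\mu$ is $n$-rectifiable provided that, for $\mu$-a.e.\ $x$,
\begin{equation}\label{eq:ATT}
\int_0^1\alpha_\mu(x,r)^2\,\frac{dr}r<\infty\qquad\text{and}\qquad\limsup_{r\to0}\frac{\mu(B(x,2r))}{\mu(B(x,r))}<\infty.
\end{equation}
Sufficiency in Corollary \ref{cor:char} is due to D\k{a}browski \cite{Dab21} for $p=2$. For every $p$ it follows from \eqref{eq:ATT}, because requiring $L$ to meet $B$ forces pointwise doubling.

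\begin{proof}[Proof of Corollary \ref{cor:char}]
Necessity is part of Theorem \ref{thm:main}. For the converse, fix $x\in\supp\mu$ at which the integral is finite. Let $B=B(x,r)$, $m=\int\varphi_B\,d\mu\ge\mu(2B)$ and $\psi(y)=(\frac32r-|y-x|)_+$. For every $L$ meeting $B$ we have $\int\psi\,a\varphi_B\,d\Hn{L}\ge c\,rm$ with $c=c(n)>0$. If $\alpha_{\mu,p}(B)<c/2$, H\"older's inequality gives an $L$ with $W_1(\varphi_B\mu,a\varphi_B\Hn L)\le crm/2$. Then $\int\psi\,d\mu\ge crm/2$, and so $\mu(2B)\lesssim\mu(\frac32B)$.

For small $s$, the interval $[s,1.1s]$ contains such a radius $r$. Hence $\mu(B(x,2s))\lesssim\mu(B(x,1.65s))$, and iterating we get the second condition in \eqref{eq:ATT}. The first follows from $\alpha_\mu(B)\le(\mu(3B)/\mu(B))^{1-1/p}\alpha_{\mu,p}(B)$.
\end{proof}

\subsection{Reduction to Lipschitz graphs and outline}\label{sub:outline}
All our positive results come from one estimate, in which $\mu$ is an arbitrary Radon measure. Let $\Gamma=\{(u,A(u)):u\in\R^n\}$, in some orthonormal coordinates, where $A:\R^n\to\R^{d-n}$ is $1$-Lipschitz. For $y=(u,v)$ write $\Pi y=u$ and $\hgt(y)=|v-A(u)|$. To a cube $Q\subset\R^n$ of side length $\ell(Q)$ we attach a box and a density,
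\[
\wh Q=\{y:\ \Pi y\in Q,\ \hgt(y)<\ell(Q)\},\qquad \theta_Q=\frac{\mu(\wh Q)}{|Q|}.
\]
A ball $B=B(x,r)$ is \emph{close to} $\Gamma$ if $\dist(x,\Gamma)\le r/2$. In Subsection \ref{sub:cubes} we assign to each such ball a cube $Q=Q(B)$, taken from one of $3^n$ dyadic lattices, with
\begin{equation}\label{eq:QB}
18r\le\ell(Q)<36r,\qquad 3B\subset\wh Q\subset\Lambda B.
\end{equation}
A family of numbers $e_Q\ge0$ is a \emph{Carleson sequence} if, in each lattice, $\sum_{Q\subset R}e_Q|Q|\lesssim|R|$ for all $R$.

\begin{lemma}\label{lem:main}
Let $(p,q)$ be admissible with $q\le p$, and let $M\ge1$. For any Radon measure $\mu$ and any $\Gamma$ as above there is a Carleson sequence $(e_Q)$ with the following properties. Let $B$ be close to $\Gamma$, let $Q=Q(B)$, and suppose that $M^{-1}\le\theta_Q\le M$.
\begin{itemize}
\item[(a)] We have $\alpha^h_{\mu,p}(B)^q\lesssim\beta_{\mu,p}(\Lambda B)^q+e_Q$.
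\item[(b)] If $p=q$, then $\alpha^h_{\mu,p}(B)^q\lesssim e_Q$.
\item[(c)] Suppose that $\lambda=\mu$ is doubling below $r_0$, or that $\lambda$ is lower regular below $r_0$ and $\supp\mu\subset\supp\lambda$. Then $\alpha^h_{\mu,p}(B)^q\lesssim e_Q+e'_Q$, where the numbers $e'_Q\ge0$ satisfy
\[
\sum_{Q\subset R}e'_Q|Q|\lesssim\lambda(\wh{3R})\qquad\text{whenever }5\sqrt n\,\ell(R)\le r_0.
\]
\end{itemize}
The constants depend only on $n,d,p,q,\varphi,M$ and, in \textup{(c)}, on the doubling or lower regularity constant.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main} using Lemma \ref{lem:main}]
The measure $\mu$ is carried by countably many $1$-Lipschitz graphs, and $\lim_{r\to0}r^{-n}\mu(B(x,r))\in(0,\infty)$ for $\mu$-a.e.\ $x$ (see \cite[Chapters 15 and 16]{Mat95}). At such a point $\alpha_{\mu,p}(x,r)\approx_x\alpha^h_{\mu,p}(x,r)$ for $r\le1$, and all our coefficients are bounded for $r$ in compact subsets of $(0,\infty)$. So only small $r$ matter.

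Assume first that $q\le p$. Fix one of the graphs, $\Gamma$, and apply the lemma for each integer $M\ge1$. Integrating in $u$, we see that for Lebesgue-a.e.\ $u\in\R^n$ and every $M$, the sum of $e_Q$ over all small cubes $Q\ni u$ is finite. In cases (ii) and (iii) the same holds for $e'_Q$. Since $\mu\ll\HH^n$, this applies to $u=\Pi x$ for $\mu$-a.e.\ $x\in\Gamma$.

For such $x$, by \eqref{eq:QB} there is $M$ such that $M^{-1}\le\theta_{Q(B(x,r))}\le M$ for all small $r$. A given cube equals $Q(B(x,r))$ only for $r$ in an interval of $\frac{dr}r$-measure $\log2$. Therefore (a) gives \eqref{eq:main}, (b) gives (i) with $p=q$, and (c) gives (ii) and (iii).

If $p<q$, then $\alpha_{\mu,p}(x,r)\lesssim_x\alpha_{\mu,q}(x,r)$ by H\"older's inequality, and everything follows from the case $p=q$. Finally, \eqref{eq:iff} follows from \eqref{eq:main} and $\beta_{\mu,p}\le\alpha^h_{\mu,p}$.
\end{proof}

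Section \ref{sec:prelim} contains preliminaries. In Section \ref{sec:Wp} we show that multiplying by $\varphi_B$ increases the $W_p$ distance to a flat measure by at most a constant factor. In Section \ref{sec:approx} we transport the projection of $\mu|_{\wh Q}$ to a uniform measure, one generation of cubes at a time. The displacements orthogonal to $\R^n$ are handled in Section \ref{sec:normal}, which completes the proof of Lemma \ref{lem:main}. Theorems \ref{thm:UR} and \ref{thm:weak} are deduced in Section \ref{sec:UR}, and Theorem \ref{thm:sharp} is proved in Section \ref{sec:examples}.

Transport along dyadic trees comes from \cite{Tol12}. Projecting nearby mass onto the graph and stopping on the density come from \cite{Tol15,Dab20}. Two new ingredients allow us to go beyond $p=2$. One is the localization for all $p$ (Lemma \ref{lem:local}). The other is that mass lying off the graph is not moved across its cube directly, but is absorbed by the surrounding mass (Lemma \ref{lem:step}). This gains the term $1/n$ in \eqref{eq:admissible}.

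\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $X\lesssim Y$ if $X\le CY$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. Implicit constants may depend on $n,d,p,q,\varphi,M$ and on the regularity constants in the hypotheses. Balls are open, $r(B)$ is the radius of $B$, and $1/\infty=0$. We identify a function $f\ge0$ on $\R^n$, or on an $n$-plane, with the measure $f\,d\HH^n$, where $\HH^n$ agrees with Lebesgue measure on $\R^n$. The Hardy--Littlewood maximal operator is denoted by $\MM$, and the image of a measure $\nu$ under a map $T$ by $T_*\nu$.

Besides the triangle inequality, we use the following standard facts (for $p=\infty$ see \cite{GS84}).
\begin{itemize}
\item[(W1)] $W_p(\sum_i\mu_i,\sum_i\nu_i)\le\|(W_p(\mu_i,\nu_i))_i\|_{\ell^p}$.
\item[(W2)] If $\mu,\nu$ have mass $m$ and live on a set of diameter $s$, then $W_p(\mu,\nu)\le sm^{1/p}$.
\item[(W3)] For Lipschitz $T$ and $f$ we have $W_p(T_*\mu,T_*\nu)\le\lip(T)W_p(\mu,\nu)$ and $\|f\|_{L^p(\mu)}\le\|f\|_{L^p(\nu)}+\lip(f)W_p(\mu,\nu)$.
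\item[(W4)] $W_p(\mu,\nu)\to W_\infty(\mu,\nu)$ as $p\to\infty$.
\end{itemize}

\subsection{Cubes and boxes}\label{sub:cubes}
We use the dyadic lattices
\[
\big\{2^{-k}\big([0,1)^n+m+(-1)^kt\big):\ k\in\Z,\ m\in\Z^n\big\},\qquad t\in\{0,\tfrac13,\tfrac23\}^n.
\]
An open cube of side at most $2^{-k}/3$ is contained in a cube of side $2^{-k}$ from one of them. Given $B=B(x,r)$ close to $\Gamma$, let $Q(B)$ be a cube of one of these lattices with $18r\le\ell(Q(B))<36r$ and $\Pi(3B)\subset Q(B)$. The function $\hgt$ is $\sqrt2$-Lipschitz and $\diam\wh Q<5\sqrt n\,\ell(Q)$, so \eqref{eq:QB} holds.

From now on $\D$ is one of the lattices. We write $\D_j(Q)$ for the cubes $P\subset Q$ with $\ell(P)=2^{-j}\ell(Q)$, and $P'$ always denotes a child of $P$. Nested cubes have nested boxes, and disjoint cubes have disjoint boxes. Set
\[
T_P=\{y\in\wh P:\ \hgt(y)\ge\ell(P)/2\},\qquad m_P=\mu(T_P)/|P|.
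\]
The box $\wh P$ is the disjoint union of $T_P$ and the boxes $\wh{P'}$. Hence
\begin{equation}\label{eq:super}
\theta_P=m_P+2^{-n}\sum_{P'}\theta_{P'}.
\end{equation}

\subsection{Carleson sequences}
If a sequence vanishes outside a family $\mathcal F$, it suffices to test the Carleson condition on cubes $R\in\mathcal F$, as one sees by passing to maximal cubes. Given numbers $c_P\ge0$, define $c^*_Q$ by
\[
(c^*_Q)^{1/q}=\sum_{j\ge0}2^{-j(1+n/p)}\Big(\sum_{P\in\D_j(Q)}c_P\Big)^{1/q}.
\]

\begin{lemma}\label{lem:star}
If $(p,q)$ is admissible, then $\sum_{Q\subset R}c^*_Q|Q|\lesssim\sum_{P\subset R}c_P|P|$ for all $R\in\D$.
\end{lemma}

\begin{proof}
By \eqref{eq:admissible}, $\eta=1+n/p-n/q>0$. By H\"older's inequality,
\[
c_Q^*|Q|=\Big(\sum_{j\ge0}2^{-j\eta}\Big(\sum_{P\in\D_j(Q)}c_P|P|\Big)^{1/q}\Big)^q\lesssim\sum_{j\ge0}2^{-j\eta}\sum_{P\in\D_j(Q)}c_P|P|.
\]
Now sum over $Q\subset R$.
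\end{proof}

\section{Estimates of \texorpdfstring{$W_p$}{Wp} Distances}\label{sec:Wp}

The first lemma combines Bogovski\u{\i}'s solution of the divergence equation \cite{Bog79} with the comparison between Wasserstein distances and negative Sobolev norms, due to Peyre \cite{Pey18} and Ledoux \cite{Led17}.

\begin{lemma}\label{lem:flux}
Let $D\subset\R^n$ be a bounded convex set containing a ball $B_*$ with $r(B_*)\gtrsim\diam D$. Let $f_0>0$ and $f_1\ge0$ be integrable functions on $D$ with equal integrals. For $x\in D$ put
\[
I(x)=\int_{\Sigma(x)}\frac{|f_1(y)-f_0(y)|}{|x-y|^{n-1}}\,dy,
\]
where $\Sigma(x)$ is the set of $y\in D$ such that $x$ lies on a segment from $y$ to a point of $B_*$. Then
\[
W_p(f_0,f_1)\lesssim\|I/f_0\|_{L^p(f_0)}
\]
for $1<p<\infty$. If $f_1\gtrsim f_0$, this holds also for $p=\infty$.
\end{lemma}

\begin{proof}
Define a vector measure $V$ on $D$ by
\[
\int\Psi\cdot dV=\frac1{|B_*|}\int_D(f_1-f_0)(y)\int_{B_*}\int_0^1\Psi(y+t(z-y))\cdot(y-z)\,dt\,dz\,dy.
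\]
Since $f_1-f_0$ has mean zero, $\int\nabla\psi\cdot dV=\int\psi\,(f_1-f_0)$ for smooth $\psi$. Substitute $x=y+t(z-y)$ for $z$. Then $dz=t^{-n}dx$, $|y-z|=|x-y|/t$ and $t\ge|x-y|/\diam D$. Integrating in $t$, we find that $V$ is a function with $|V|\lesssim I$.

The densities $f_t=(1-t)f_0+tf_1$ solve the continuity equation with velocity $V/f_t$. For $1<p<\infty$, the $W_p$-length of such a curve is at most the time integral of the $L^p(f_t)$ norm of the velocity \cite[Theorem 8.3.1]{AGS08}. Thus
\[
W_p(f_0,f_1)\le\int_0^1\Big(\int_D|V|^pf_t^{1-p}\Big)^{1/p}dt.
\]
As $f_t\ge(1-t)f_0$, the right side is at most $p\|V/f_0\|_{L^p(f_0)}$. If $f_1\ge cf_0$ with $c\le1$, it is at most $c^{-1}\|V/f_0\|_{L^p(f_0)}$, and we may let $p\to\infty$ by (W4).
\end{proof}

For $p=2$, the next lemma is due to Tolsa \cite[Theorem 1.1 and Lemma 5.3]{Tol12}. A short proof of his localization theorem was found by Peyre \cite{Pey18}. Like Peyre, we move the weighted measure along a given plan and then correct the density. For larger $p$ we first have to spread out the mass near the boundary of the support.

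\begin{lemma}\label{lem:local}
Let $1<p\le\infty$ and $K\ge3$. Let $L$ be an $n$-plane meeting a ball $B$, and let $\omega=c\Hn U$, where $c>0$ and $L\cap3B\subset U\subset L\cap KB$. If $\nu$ is a measure on $KB$ with the same mass as $\omega$, then
\[
W_p(\varphi_B\nu,\,a\varphi_B\Hn L)\lesssim_K W_p(\omega,\nu).
\]
\end{lemma}

\begin{proof}
By scaling, assume $B=B(0,1)$ and $c=1$. Let $\pi$ be a plan between $\omega$ (variable $x$) and $\nu$ (variable $y$), and let $\delta=\|x-y\|_{L^p(\pi)}$. We bound the left side by $C\delta$. By (W2) we may assume that $\delta>0$ is small.

Set $h=|x-y|$ if $p<\infty$, and $h\equiv\delta$ if $p=\infty$. In both cases $|x-y|\le h\le2K$ and $\|h\|_{L^p(\pi)}=\delta$. Let $H$ be the density on $L$ of the first marginal of $h\pi$. By Jensen's inequality, $\|H\|_{L^p(L)}\le\delta$. Fix a ball $B_*$ of $L$, of radius $1$, centered at a point of $L\cap B$. Note that $\rho\ge1$ on $B_*$.

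\emph{Step 1. Spreading the mass near the boundary.}
Discard the pairs $(x,y)$ with $\rho(x)=\rho(y)=0$. Call a remaining pair \emph{inner} if $\rho(x)\ge2h$, and \emph{outer} otherwise. For inner pairs,
\begin{equation}\label{eq:inner}
\varphi(y)\approx\varphi(x),\qquad|\varphi(y)-\varphi(x)|\lesssim h\rho(x).
\end{equation}
For outer pairs, $\varphi(x)\lesssim h\rho(x)$, $\varphi(x)+\varphi(y)\lesssim h^2$ and $|x|<3+h$. For such a pair put $s=\min(1,3h)\approx h$ and $B_{xy}=(1-s)x+sB_*\subset L$. If $z\in B_{xy}$, then $|z|\le(1-s)(3+h)+2s$, and so
\begin{equation}\label{eq:outer}
\rho(z)\ge\min(1,2h),\qquad|z-x|\lesssim h,\qquad\rho(z)\approx h.
\end{equation}
Let $\kappa_{xy}$ be the Dirac mass at $x$ for inner pairs, and the uniform probability measure on $B_{xy}$ for outer pairs. Define absolutely continuous measures on $L$ by
\[
f_0=\int\varphi(x)\,\kappa_{xy}\,d\pi(x,y),\qquad f_1=\int\varphi(y)\,\kappa_{xy}\,d\pi(x,y).
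\]
Since $\varphi\le1$ and $\kappa_{xy}$ lives within distance $Ch$ of both $x$ and $y$,
\begin{equation}\label{eq:moved}
W_p(\varphi\Hn L,f_0)+W_p(\varphi\nu,f_1)\lesssim\delta.
\end{equation}

We claim that
\begin{equation}\label{eq:fi}
|f_i-\varphi|\lesssim\rho\,\MM H\qquad\text{a.e.\ on $L$, for $i=0,1$.}
\end{equation}
Indeed, $\varphi$ is the density of the first marginal of $\varphi(x)\pi$. Changing the weight of the inner pairs from $\varphi(x)$ to $\varphi(y)$, and removing the outer pairs, changes this density by $O(\rho H)$. By \eqref{eq:outer}, the density added at a point $z$ by the outer pairs is at most
\[
C\int_{\{z\in B_{xy}\}}h^{2-n}\,d\pi\lesssim\rho(z)^{1-n}\int_{\{|x-z|\le C\rho(z)\}}h\,d\pi\lesssim\rho(z)\MM H(z).
\]
This proves \eqref{eq:fi}. As $a\int_L\varphi=\int_Lf_1$ and $\MM$ is bounded on $L^p$, it follows that $|a-1|\lesssim\delta$. In particular $a\approx1$.

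\emph{Step 2. Correcting the density.}
If $p<\infty$, let $f=\varphi$ and $D=L\cap B(0,3)$. If $p=\infty$, let $f=f_0$ and $D=\{x\in L:\rho(x)\ge2\delta\}$. In the latter case the inner pairs are exactly those with $x\in D$, and $B_{xy}\subset D$ for outer pairs. So $f_0$ and $f_1$ vanish outside $D$, and $f_0\approx f_1\approx\rho^2$ on $D$, by \eqref{eq:inner} and \eqref{eq:fi}.

In both cases $D$ is convex, $B_*\subset D$, $f\approx\rho^2$ on $D$, and
\[
|f_1-af|\lesssim\rho H',\qquad\text{where }H'=(\MM H+\delta)\one_D,\quad\|H'\|_{L^p(L)}\lesssim\delta.
\]
We apply Lemma \ref{lem:flux} to $af$ and $f_1$. If $x=(1-t)y+tw$ with $y\in D$ and $w\in B_*$, then $\rho(x)\ge t$. Hence $|x-y|\le5\rho(x)$ and $\rho(y)\le6\rho(x)$. Therefore
\[
I(x)\lesssim\rho(x)\int_{|y-x|\le5\rho(x)}\frac{H'(y)}{|x-y|^{n-1}}\,dy\lesssim\rho(x)^2\,\MM H'(x),
\]
and so $W_p(af,f_1)\lesssim\|\MM H'\|_{L^p(L)}\lesssim\delta$. Together with \eqref{eq:moved}, this proves the lemma.
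\end{proof}

\section{Approximating Measures}\label{sec:approx}

In this section and the next, $\mu,\Gamma,M,p,q$ are as in Lemma \ref{lem:main}. In particular $2\le q\le p$. Set
\[
\G=\{Q\in\D:\ M^{-1}\le\theta_Q\le M\},\qquad\G'=\{Q\in\D:\ (2M)^{-1}\le\theta_Q\le2M\}.
\]
We measure the distance from the projection of $\mu|_{\wh Q}$ to a uniform measure by
\[
\tau_p(Q)=\ell(Q)^{-1-n/p}\,W_p\big(\Pi_*(\mu|_{\wh Q}),\,\theta_Q\one_Q\big).
\]

\begin{lemma}\label{lem:tau}
The sequence $\tau_p(Q)^q\one_\G(Q)$ is Carleson.
\end{lemma}

The proof takes three preliminary steps. For $Q\in\G$, let $\Stop(Q)$ be the family of maximal subcubes of $Q$ which are not in $\G'$. Let $\Tree(Q)\subset\G'$ consist of the subcubes of $Q$ not contained in any cube of $\Stop(Q)$. Put $\Stop=\bigcup_{Q\in\G}\Stop(Q)$. The parent of a cube $S\in\Stop$ is in $\G'$, so $\theta_S\le2^{n+1}M$. The next lemma is a form of Doob's upcrossing inequality.

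\begin{lemma}\label{lem:stop}
The sequence $\one_\Stop$ is Carleson.
\end{lemma}

\begin{proof}
Since disjoint cubes have disjoint boxes, for $R\in\D$ and $t>0$ we have
\begin{equation}\label{eq:max}
\Big|\bigcup\{P\subset R:\ \theta_P\ge t\}\Big|\le\theta_R|R|/t.
\end{equation}
Split $\Stop$ into $\LD$, where $\theta_S<(2M)^{-1}$, and $\HD$, where $\theta_S>2M$. Let $S\in\Stop$, and let $\widetilde S\subsetneq S$ belong to $\Stop(Q)$ for some $Q\in\G$. By the maximality of $\widetilde S$, the cube $S$ is not contained in $Q$. So $\widetilde S\subset Q\subset S$.

If $S\in\LD$, then by \eqref{eq:max} the cubes of $\G$ inside $S$ cover at most half of $S$. If $S\in\HD$, apply \eqref{eq:max} with $t=2M$ to the maximal cubes $R\in\G$ inside $S$. It shows that the cubes $\widetilde S\in\HD$ strictly inside $S$ cover at most half of $S$.

Thus, in either family, half of each cube lies outside the smaller cubes of that family. These portions are pairwise disjoint, and the lemma follows.
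\end{proof}

For $P\in\G'$ put
\[
\varepsilon_P=m_P+\max_{P'}|\theta_{P'}-\theta_P|^2,
\]
and let $\varepsilon_P=0$ for $P\notin\G'$.

\begin{lemma}\label{lem:eps}
The sequence $\varepsilon_P$ is Carleson.
\end{lemma}

\begin{proof}
Let $d_P=\sqrt{\theta_P}-2^{-n}\sum_{P'}\sqrt{\theta_{P'}}$. By \eqref{eq:super},
\[
2\sqrt{\theta_P}\,d_P=m_P+2^{-n}\sum_{P'}\big(\sqrt{\theta_{P'}}-\sqrt{\theta_P}\big)^2,
\]
and $d_P=0$ if $\theta_P=0$. So $0\le\varepsilon_P\lesssim d_P$ for all $P$. The sum $\sum_{P\subset R}d_P|P|$ telescopes and is at most $\sqrt{\theta_R}\,|R|$, which is $\lesssim|R|$ for $R\in\G'$.
\end{proof}

\begin{lemma}\label{lem:step}
For $P\in\G'$, let $\nu_P=\sum_{P'}\theta_{P'}\one_{P'}+\Pi_*(\mu|_{T_P})$. Then
\[
W_p(\theta_P\one_P,\nu_P)\lesssim\ell(P)^{1+n/p}\,\varepsilon_P^{1/q}.
\]
\end{lemma}

\begin{proof}
The masses agree by \eqref{eq:super}. By scaling, assume $\ell(P)=1$. By (W2) we may assume $\varepsilon_P\le(4M)^{-2}$, so that $\theta_{P'}\ge\theta_P/2$ for all $P'$.

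If $m_P>0$, divide $P$ into dyadic cubes of side $s$, where $m_P\le s^n<2^nm_P$. Let $g$ be the function which is constant on each of these cubes and gives it the same mass as $\Pi_*(\mu|_{T_P})$ does. If $m_P=0$, let $g=0$. Then $0\le g\le1$ and $\int g=m_P$, so $\|g\|_q\le m_P^{1/q}$. Let $f_0=\theta_P\one_P$ and $f_1=\sum_{P'}\theta_{P'}\one_{P'}+g$. By (W1), (W2) and \eqref{eq:admissible},
\[
W_p(\nu_P,f_1)\lesssim m_P^{1/n+1/p}\le\varepsilon_P^{1/q}.
\]

Moreover, $f_1\ge f_0/2$ and $\|f_1-f_0\|_q\le\varepsilon_P^{1/2}+m_P^{1/q}\lesssim\varepsilon_P^{1/q}$. Since $0\le1/q-1/p<1/n$, Young's inequality shows that convolution with $|x|^{1-n}\one_{\{|x|\le\sqrt n\}}$ maps $L^q$ to $L^p$. So Lemma \ref{lem:flux}, with $D=P$, gives $W_p(f_0,f_1)\lesssim\varepsilon_P^{1/q}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tau}]
Fix $Q\in\G$. Let $\Tree_j=\Tree(Q)\cap\D_j(Q)$ and $Z_j=\wh Q\setminus\bigcup_{P\in\Tree_j}\wh P$. Define the approximating measures
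\[
\nu_j=\sum_{P\in\Tree_j}\theta_P\one_P+\Pi_*(\mu|_{Z_j}).
\]
Then $\nu_0=\theta_Q\one_Q$. By (W1) and (W2), $W_p(\nu_j,\Pi_*(\mu|_{\wh Q}))\lesssim2^{-j}\ell(Q)^{1+n/p}$, which tends to $0$.

We pass from $\nu_j$ to $\nu_{j+1}$ in two moves. First, replace $\theta_P\one_P$ by $\nu_P$ for every $P\in\Tree_j$. Second, replace $\theta_S\one_S$ by $\Pi_*(\mu|_{\wh S})$ for every $S\in\Stop(Q)\cap\D_{j+1}(Q)$. By (W2), each replacement of the second kind costs at most $C\ell(S)^{1+n/p}$. Let $c=\varepsilon+\one_\Stop$. Using Lemma \ref{lem:step}, (W1) and $\|\cdot\|_{\ell^p}\le\|\cdot\|_{\ell^q}$, we get
\[
W_p(\nu_j,\nu_{j+1})\lesssim\big(2^{-j}\ell(Q)\big)^{1+n/p}\Big(\sum_{P\in\D_j(Q)\cup\D_{j+1}(Q)}c_P\Big)^{1/q}.
\]
Summing over $j$ gives $\tau_p(Q)^q\lesssim c^*_Q$. By Lemmas \ref{lem:star}, \ref{lem:stop} and \ref{lem:eps}, the sequence $c^*$ is Carleson.
\end{proof}

\section{From the Projected Measure to \texorpdfstring{$\mu$}{mu}}\label{sec:normal}

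Let $A_Q$ be the orthogonal projection of $A$ onto the affine maps in $L^2(Q)$. Then $\lip(A_Q)\lesssim1$ and $\|A-A_Q\|_{L^\infty(Q)}\lesssim\ell(Q)$. Let $L_Q$ be the graph of $A_Q$. Writing $y=(u,v)$, define
\begin{align*}
\Omega_p(Q)&=\ell(Q)^{-1-n/p}\,\|A-A_Q\|_{L^p(Q)},\\
b_p(Q)&=\ell(Q)^{-1-n/p}\,\|\hgt\|_{L^p(\mu|_{\wh Q})},\\
N_p(Q)&=\ell(Q)^{-1-n/p}\,\|v-A_Q(u)\|_{L^p(\mu|_{\wh Q})}.
\end{align*}
These numbers, like $\tau_p(Q)$, are $\lesssim1$ for $Q\in\G$. We use Dorronsoro's theorem \cite{Dor85} in its $L^2$ form: for a $1$-Lipschitz map $A$, the sequence $\Omega_2(Q)^2$ is Carleson. Let
\[
\NN=\{P\in\G':\ \mu(T_P)>0\}.
\]

\begin{lemma}\label{lem:height}
The sequences $\Omega_p^q$ and $b_2^2\one_\G$ are Carleson. Moreover, for $Q\in\G$,
\begin{equation}\label{eq:bp}
b_p(Q)^q\lesssim(\one_\Stop)^*_Q+(\one_\NN)^*_Q.
\end{equation}
\end{lemma}

\begin{proof}
On $Q$ we have $A-A_Q=\sum_{j\ge0}\sum_{P\in\D_j(Q)}\sum_{P'}(A_{P'}-A_P)\one_{P'}$, with uniform convergence. By the equivalence of norms on affine maps,
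\[
\|A_{P'}-A_P\|_{L^\infty(P')}\lesssim\ell(P)\Omega_2(P)\lesssim\ell(P)\Omega_2(P)^{2/q}.
\]
Taking $L^p$ norms for each $j$ and using $q\le p$, we get $\Omega_p(Q)^q\lesssim(\Omega_2^2)^*_Q$. This is Carleson by Lemma \ref{lem:star}.

Next, for $R\in\G$,
\[
\sum_{Q\subset R}b_2(Q)^2|Q|=\int_{\wh R}\ \sum_{Q\subset R:\,y\in\wh Q}\frac{\hgt(y)^2}{\ell(Q)^2}\,d\mu(y)\le2\mu(\wh R)\lesssim|R|.
\]

Finally, up to a $\mu$-null set, $\wh Q\setminus\Gamma$ is covered by the sets $T_P$ with $P\in\Tree(Q)\cap\NN$ and the boxes $\wh P$ with $P\in\Stop(Q)$. Each of these sets has measure $\lesssim|P|$, and $\hgt<\ell(P)$ on it. If $k_j$ of these cubes belong to $\D_j(Q)$, then $b_p(Q)\lesssim\sum_j2^{-j(1+n/p)}k_j^{1/q}$, since $k_j$ is an integer and $q\le p$. This gives \eqref{eq:bp}.
\end{proof}

Let $\omega_Q$ be the image of $\theta_Q\one_Q$ under the map $u\mapsto(u,A_Q(u))$. It is a constant multiple of $\HH^n$ restricted to $L_Q\cap\Pi^{-1}(Q)$. Moving each point $(u,v)$ to $(u,A_Q(u))$ and using (W3), we obtain
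\begin{equation}\label{eq:box}
W_p(\mu|_{\wh Q},\omega_Q)\lesssim\ell(Q)^{1+n/p}\big(N_p(Q)+\tau_p(Q)\big).
\end{equation}

\begin{lemma}\label{lem:N}
For $Q\in\G$ and any $n$-plane $L$,
\begin{align}
N_p(Q)&\lesssim b_p(Q)+\Omega_p(Q)+\tau_p(Q),\label{eq:N1}\\
N_p(Q)&\lesssim\ell(Q)^{-1-n/p}\|\dist(\cdot,L)\|_{L^p(\mu|_{\wh Q})}+N_2(Q)+\tau_2(Q).\label{eq:N2}
\end{align}
\end{lemma}

\begin{proof}
We have $|v-A_Q(u)|\le\hgt(y)+|A-A_Q|(u)$. Applying (W3) to the Lipschitz function $|A-A_Q|$ gives \eqref{eq:N1}.

Let $\kappa$ be the right side of \eqref{eq:N2}, and let $\ell=\ell(Q)$. Since $N_p(Q)\lesssim1$, we may assume that $\kappa$ is small. By (W3), \eqref{eq:box} with exponent $2$, and H\"older's inequality,
\[
\|\dist(\cdot,L)\|_{L^2(\omega_Q)}\lesssim\kappa\,\ell^{1+n/2}.
\]
Let $\Pi_L$ be the orthogonal projection onto $L$, and fix $z_0\in\supp\omega_Q$. The map $z\mapsto z-\Pi_Lz$ is affine, so
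\[
|z-\Pi_Lz|\lesssim\kappa(\ell+|z-z_0|)\qquad\text{for all }z\in L_Q.
\]
For small $\kappa$ it follows that $\Pi_L:L_Q\to L$ is a bijection with $2$-Lipschitz inverse. Given $y\in\wh Q$, take $z\in L_Q$ with $\Pi_Lz=\Pi_Ly$. Then $|z-z_0|\le2|y-z_0|\lesssim\ell$, and so
\[
|v-A_Q(u)|\lesssim\dist(y,L_Q)\le|y-z|\lesssim\dist(y,L)+\kappa\ell.
\]
Taking $L^p(\mu|_{\wh Q})$ norms proves \eqref{eq:N2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
In each lattice define
\[
e=\one_\G\cdot\big(\tau_p^q+\Omega_p^q+\tau_2^2+\Omega_2^2+b_2^2+(\one_\Stop)^*\big),\qquad e'=(\one_\NN)^*.
\]
The sequence $e$ is Carleson by Lemmas \ref{lem:star}, \ref{lem:stop} and \ref{lem:height}, and by Lemma \ref{lem:tau} applied to the admissible pairs $(p,q)$ and $(2,2)$.

Let $B=B(x,r)$ be close to $\Gamma$, with $Q=Q(B)\in\G$. We claim that
\begin{equation}\label{eq:alphaN}
\alpha^h_{\mu,p}(B)\lesssim N_p(Q)+\tau_p(Q)+\Omega_2(Q).
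\end{equation}
If $L_Q$ meets $B$, apply Lemma \ref{lem:local} with $\nu=\mu|_{\wh Q}$ and $\omega=\omega_Q$. Its hypotheses hold by \eqref{eq:QB}, and $\varphi_B\nu=\varphi_B\mu$. So \eqref{eq:alphaN} follows from \eqref{eq:box}.

If $L_Q$ misses $B$, take a point $(u,A(u))$ within distance $r/2$ of $x$. Then $u\in Q$ and $|A-A_Q|(u)\ge r/2$. Since $A-A_Q$ is Lipschitz, $\Omega_2(Q)\gtrsim1$. On the other hand $\alpha^h_{\mu,p}(B)\lesssim1$ by (W2), so \eqref{eq:alphaN} holds again.

Now we use that $q\ge2$ and that all the coefficients are bounded on $\G$. Since $\wh Q\subset\Lambda B$, part (a) follows from \eqref{eq:alphaN}, \eqref{eq:N2}, and \eqref{eq:N1} with exponent $2$. Part (b) follows from \eqref{eq:alphaN}, \eqref{eq:N1} and the inequality $b_p^p\le b_2^2$. The first assertion of (c) follows from \eqref{eq:alphaN}, \eqref{eq:N1} and \eqref{eq:bp}.

By Lemma \ref{lem:star}, it remains to show that
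\begin{equation}\label{eq:Npack}
\sum_{P\in\NN,\,P\subset R}|P|\lesssim\lambda(\wh{3R})\qquad\text{if }5\sqrt n\,\ell(R)\le r_0.
\end{equation}
For each $P$ in the sum choose $y_P\in T_P\cap\supp\mu$, and let $B_P=B(y_P,\ell(P)/4)$. Then $\lambda(B_P)\gtrsim|P|$. This is immediate in the lower regular case. In the doubling case it holds because $\wh P\subset B(y_P,5\sqrt n\,\ell(P))$ and $\mu(\wh P)\ge|P|/(2M)$. Moreover, $\Pi(B_P)\subset3P$, and $\ell(P)/8<\hgt<2\ell(P)$ on $B_P$. So the balls $B_P$ have bounded overlap and lie in $\wh{3R}$, which proves \eqref{eq:Npack}.
\end{proof}

\section{Uniformly Rectifiable Measures}\label{sec:UR}

Let $\sigma$ be uniformly rectifiable. We may assume that $\supp\sigma$ is unbounded; otherwise we add to $\sigma$ the measure $\Hn L$, for a plane $L$ meeting $\supp\sigma$. There is a system $\Delta=\bigcup_{j\in\Z}\Delta_j$ of nested partitions of $\supp\sigma$ such that each $I\in\Delta_j$ satisfies $\diam I\approx\ell(I):=2^{-j}$ and $\sigma(I)\approx\ell(I)^n$. The corona decomposition of David and Semmes (\cite{DS91}; see also \cite[Chapter I.3]{DS93}) partitions $\Delta$ into a family $\mathcal B$ and families $\mathcal S$ with the following properties.
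\begin{itemize}
\item Each $\mathcal S$ has a top cube containing all its members. Every cube lying between a member of $\mathcal S$ and the top cube belongs to $\mathcal S$.
\item For each $J\in\Delta$, the sum of $\sigma(I)$ over the cubes $I\subset J$ which are top cubes or belong to $\mathcal B$ is $\lesssim\sigma(J)$.
\item For each $\mathcal S$ there is a $1$-Lipschitz graph $\Gamma_{\mathcal S}$ such that $\dist(x,\Gamma_{\mathcal S})\le\ell(I)/4$ whenever $x\in I\in\mathcal S$.
\end{itemize}
For $n=d$ this is trivial. Say that a ball $B(x,r)$ is \emph{attached} to $I$ if $x\in I$ and $\ell(I)/2<r\le\ell(I)$. For a function $F\ge0$ on balls, let $F_I$ be the supremum of $F$ over the balls attached to $I$.

\begin{lemma}\label{lem:transfer}
Suppose that for each $1$-Lipschitz graph $\Gamma$ there is a Carleson sequence $(e_Q)$, with constant at most $C_0$, such that $F(B)\le e_{Q(B)}$ for all $B$ close to $\Gamma$. Then $\sum_{I\subset J}F_I\,\sigma(I)\lesssim C_0\,\sigma(J)$ for all $J\in\Delta$.
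\end{lemma}

\begin{proof}
Every ball is close to some graph, so $F\le C_0$. This takes care of the cubes in $\mathcal B$.

Fix $\mathcal S$ and $K\in\mathcal S$. For each $I\in\mathcal S$ with $I\subset K$, choose a ball $B_I$ attached to $I$ with $F_I\le2F(B_I)$. This ball is close to $\Gamma_{\mathcal S}$. By \eqref{eq:QB}, we have $|Q(B_I)|\approx\sigma(I)$, and each cube arises as $Q(B_I)$ for boundedly many $I$. All these cubes lie in a bounded number of lattice cubes of side comparable to $\ell(K)$. Hence
\[
\sum_{I\in\mathcal S,\,I\subset K}F_I\,\sigma(I)\lesssim C_0\,\sigma(K).
\]
A family $\mathcal S$ containing a subcube of $J$ either has its top cube inside $J$, or contains $J$. Apply the last estimate with $K$ equal to the top cube or to $J$, respectively, and sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:UR}]
Let $\mu$ be uniformly rectifiable. By H\"older's inequality we may assume $q\le p$. Let $F(B)=\alpha_{\mu,p}(B)^q$ if $B$ is centered on $\supp\mu$ and $r(B)<\diam(\supp\mu)$, and $F(B)=0$ otherwise. If a ball of the first kind is close to a graph $\Gamma$, then $\theta_{Q(B)}\approx1$ by \eqref{eq:QB}. The measure $\mu$ is doubling at all scales, and $\mu(\wh{3R})\lesssim|R|$ for all $R$. So Lemma \ref{lem:main}(c), with $\lambda=\mu$ and $r_0=\infty$, verifies the hypothesis of Lemma \ref{lem:transfer}.

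Apply that lemma with $\sigma=\mu$, or with $\sigma=\mu+\Hn L$ if the support is bounded. Covering $B(z,R)\cap\supp\mu$ by boundedly many cubes $J$ with $R\le\ell(J)<2R$, we get \eqref{eq:carleson}. The converse for $q=2$ follows from $\alpha_{\mu,1}\lesssim\alpha_{\mu,p}$ and Theorem \ref{thm:known}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
For $s>0$, let $F^s(B)=\alpha^h_{\mu,2}(B)^2$ if $\mu(\Lambda B)\le s\,r(B)^n$, and $F^s(B)=0$ otherwise. Given $\Gamma$, let $e^{(k)}$ be the sequence provided by Lemma \ref{lem:main} for the measure $2^ks^{-1}\mu$, with $p=q=M=2$.

If $B$ is close to $\Gamma$ and $F^s(B)>0$, then $2^{-k-1}s<\theta_{Q(B)}\le2^{-k}s$ for some $k\ge0$. The quantity $(\alpha^h_{\mu,2})^2$ is homogeneous of degree one in $\mu$, so part (b) gives
\[
F^s(B)\lesssim s\sum_{k\ge0}2^{-k}e^{(k)}_{Q(B)}.
\]
Thus Lemma \ref{lem:transfer} applies with $C_0\lesssim s$. Let $w_I$ and $\Theta_I$ be the suprema of $\alpha^h_{\mu,2}(B)^2$ and of $\mu(\Lambda B)/r(B)^n$, respectively, over the balls attached to $I$. We have shown that
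\begin{equation}\label{eq:wI}
\sum_{I\subset J,\ \Theta_I\le s}w_I\,\sigma(I)\lesssim s\,\sigma(J)\qquad\text{for all $J\in\Delta$ and $s>0$.}
\end{equation}

Let $E_s$ be the union of the cubes with $\Theta_I>s$. These cubes have bounded size, because $\mu$ is finite. Each $x\in E_s$ is the center of a ball $B$ with $\mu(B)\gtrsim s\,r(B)^n$, so $\sigma(E_s)\lesssim\mu(\R^d)/s$ by the $5r$-covering lemma.

Fix $t>0$. For $k\ge0$ let $\mathcal I_k=\{I:2^{-k-1}t<\Theta_I\le2^{-k}t\}$ and $G_k=\sum_{I\in\mathcal I_k}w_I\one_I$. Note that $w_I=0$ if $\Theta_I=0$. Hence, on $\supp\sigma\setminus E_t$, the integral in the theorem is at most $\sum_kG_k$. Using \eqref{eq:wI} twice, the second time for the maximal cubes of $\mathcal I_k$, we get
\[
\int G_k^2\,d\sigma\le2\sum_{J\in\mathcal I_k}w_J\sum_{I\in\mathcal I_k,\,I\subset J}w_I\,\sigma(I)\lesssim(2^{-k}t)^2\sigma(E_{2^{-k-1}t})\lesssim2^{-k}t\,\mu(\R^d).
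\]
Therefore $\|\sum_kG_k\|^2_{L^2(\sigma)}\lesssim t\,\mu(\R^d)$, and Chebyshev's inequality finishes the proof.
\end{proof}

\section{Counterexamples}\label{sec:examples}

We identify $\R^n$ with $\R^n\times\{0\}\subset\R^d$. The following lemma detects a dip in the density, whichever plane is used to compute $\alpha_{\mu,p}$.

\begin{lemma}\label{lem:dip}
Let $\mu=g\Hn{\R^n}$ with $1\le g\le3$, and let $B$ be a ball of radius $r$ centered on $\R^n$. Suppose that $B$ contains cubes $I_0\subset\R^n$ and $I_\pm=I_0\pm\delta e_1$ of side $\delta$, with centers $z_0,z_\pm$. Put $\psi_i(y)=(\delta/2-|y-z_i|)_+$. If
\[
\int\psi_\pm\,d\mu\ge\int\psi_0\,d\mu+\gamma\delta^{n+1}
\]
for both signs, then $\alpha_{\mu,p}(B)\gtrsim\gamma(\delta/r)^{1+n/p}$.
\end{lemma}

\begin{proof}
Let $L$ meet $B$, and let $\omega=a\varphi_B\Hn L$. Then $a\lesssim1$, and $\varphi_B=1$ on each $\supp\psi_i$. The integral $\int\psi_i\,d\omega$ is a non-increasing function of $\dist(z_i,L)$. By convexity, $\dist(z_0,L)\le\max_\pm\dist(z_\pm,L)$, and so $\int\psi_0\,d\omega\ge\min_\pm\int\psi_\pm\,d\omega$. Hence $|\int\psi_i\,d(\mu-\omega)|\ge\gamma\delta^{n+1}/2$ for some $i$.

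For any plan between $\varphi_B\mu$ and $\omega$, the pairs with at least one point in $\supp\psi_i$ have mass $\lesssim\delta^n$. By H\"older's inequality, $\gamma\delta^{n+1}\lesssim\delta^{n(1-1/p)}W_p(\varphi_B\mu,\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Part \textup{(a)}, when $1/q\ge1/p+1/n$.}
Choose integers $n_k\ge2$, $k\ge1$, with $2^{nn_k}\approx k\log^2(k+1)$ and $\sum_k2^{-nn_k}\le1/2$. Then $\sum_kn_k2^{-nn_k}=\infty$. We define inductively numbers $r_k$, which are powers of $2$, and set
\[
\delta_k=2^{-n_k}r_k,\qquad U_k=[0,\delta_k)^n+r_k\Z^n.
\]
Let $r_1=1$. Take $r_k\le\delta_{k-1}/2$ so small that the points of $[0,1)^n$ within distance $10\sqrt n\,r_k$ of $\partial(U_1\cup\dots\cup U_{k-1})$ form a set of measure at most $2^{-k}$. Let $U=\bigcup_kU_k$, $g=2-\one_U$ and $X=[0,1)^n\setminus U$. Then $|X|\ge1/2$.

For $x\in[0,1)^n$, let $s_k=s_k(x)$ be the smallest power of $2$ in $[\delta_k,r_k]$ such that $x\in[0,s_k)^n+r_k\Z^n$. Put $Y_k=(\delta_k/s_k)^n\le1$. The functions $Y_k$ depend on disjoint blocks of binary digits of $x$, so they are independent. Each of the $n_k+1$ possible values $s$ of $s_k$ is taken on a set of measure at least $\frac12(s/r_k)^n$. Hence $\int Y_k\ge\frac12n_k2^{-nn_k}$. By Kolmogorov's three series theorem, $\sum_kY_k=\infty$ almost everywhere.

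By the Borel--Cantelli lemma, for a.e.\ $x\in X$ and all large $k$ the ball $B(x,10\sqrt n\,r_k)$ misses $U_1\cup\dots\cup U_{k-1}$. Let $I_0$ be the cube of $U_k$ contained in the dyadic cube of side $s_k$ containing $x$. Then $g=1$ on $I_0$. On $I_\pm$ we have $g=2$ outside a set of relative measure at most $\sum_{j>k}2^{-nn_j}$, which tends to $0$. So for large $k$, Lemma \ref{lem:dip} applies with $\gamma\approx1$. Since $q(1+n/p)\le n$, it gives
\[
\alpha_{\mu,p}(x,r)^q\gtrsim(\delta_k/s_k)^{q(1+n/p)}\ge Y_k(x)\qquad\text{for }3\sqrt n\,s_k\le r<6\sqrt n\,s_k.
\]
These intervals of radii are disjoint, so $\int_0^1\alpha_{\mu,p}(x,r)^q\,\frac{dr}r=\infty$ for a.e.\ $x\in X$.

\emph{Part \textup{(a)}, when $q<2$.}
Let $\delta_k=2^{-k^2}$ and $\xi_k(x)=(-1)^{\lfloor x_1/\delta_k\rfloor}$. Let $\gamma_k=c/(\sqrt k\log(k+1))$, with $c>0$ so small that $\sum_k\gamma_k^2\le1/8$. Stop the martingale $S_k=\sum_{i\le k}\gamma_i\xi_i$ the first time that $|S_k|>1/2$, and let $g-2$ be the limit of the stopped martingale. Then $1\le g\le3$. By Kolmogorov's maximal inequality, the set $X\subset[0,1)^n$ where we never stop has measure at least $1/2$.

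Let $x\in X$ and $k\ge2$, and let $P$ be the dyadic cube of side $\delta_{k-1}$ containing $x$. Inside $P\cap B(x,C\delta_k)$ there are three consecutive dyadic cubes $I_-,I_0,I_+$ of side $\delta_k$ on which $\xi_k$ equals $1,-1,1$. The bounded function $g-2-S_k$ has mean zero on each dyadic subcube of $P$ of side $2\delta_{k+1}$. Therefore
\[
\int\psi_\pm\,d\mu-\int\psi_0\,d\mu=2\gamma_k\int_{\R^n}\psi_0+O(\delta_{k+1}\delta_k^n)\gtrsim\gamma_k\delta_k^{n+1}
\]
for large $k$. By Lemma \ref{lem:dip}, $\alpha_{\mu,p}(x,r)\gtrsim\gamma_k$ for $C\delta_k\le r<2C\delta_k$. It remains to note that $\sum_k\gamma_k^q=\infty$.

\emph{Part \textup{(b)}.}
Let $a_k=1/(k\log^2(k+1))$ and
\[
\mu=\Hn{\R^n}+\sum_{k\ge1}a_k\Hn{\R^n+2^{-k}e_d}.
\]
This measure is Radon and $n$-rectifiable. Let $x\in\R^n$ and $2^{1-k}\le r<2^{2-k}$. The ball $B(x,r)$ contains two parallel discs of radius comparable to $r$, at distance comparable to $r$ from each other, and $\mu$ has density $\gtrsim a_k$ on both. Hence $\beta_{\mu,p}(x,r)\gtrsim a_k^{1/p}$. Since $q<p$, we have $\sum_ka_k^{q/p}=\infty$.
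\end{proof}

\end{document}
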